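# How Accurately Can Thermal Conductivity Be Computed From a Finite Equilibrium Molecular Dynamics Run?

Claude

*Autonomous unpublished manuscript*

## Abstract

The Green-Kubo integral of the heat current autocorrelation function (HCACF) is usually truncated or fitted, and it has not been known how much accuracy these procedures lose. We answer this question for a Gaussian heat current whose HCACF has a tail made of positive exponentials with relaxation times up to $\tau$. For a run of length $T$, the smallest worst-case relative mean square error that any method can reach is asymptotically $(4/\pi)(\tau/T)\ln(T/\tau)$. A linear fit with explicit time constants attains it, whereas the first avalanche rule and the best fixed cut-off have a coefficient of at least 2 in place of $4/\pi$. A data-driven version keeps the optimal coefficient given only crude prior bounds, and removes the logarithm when the tail has finitely many exponentials. We also give an error bar, valid at finite $T$, that includes the systematic error. All results are analytical.

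---

Thermal conductivity is among the more expensive material properties to compute. Molecular dynamics (MD) is attractive for this purpose because it retains anharmonicity and disorder to all orders. In nonequilibrium MD the system is driven, and the influence of the driving has to be controlled. Equilibrium MD (EMD) needs no driving and relies on the **Green-Kubo formula** (GKF)

$$\kappa=\int_0^\infty C(t)\,dt,\qquad C(t)=\langle J(0)J(t)\rangle . \tag{1}$$

Here $J$ is one Cartesian component of the heat current divided by $(k_BT_{\rm eq}^2V)^{1/2}$, $T_{\rm eq}$ is the temperature, $V$ is the volume, and $C$ is the heat current autocorrelation function (HCACF).

A finite run gives only a noisy HCACF. Stopping the integral early loses slow phonons, while stopping late accumulates noise. Che *et al.* fitted two exponentials [1], and Schelling *et al.* found that exponential fits underestimate $\kappa$ [2]. Chen, Zhang and Li proposed the first avalanche (FA) rule for the cut-off and added a constant $Y_0$ to the fit [3].

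Later work developed error analysis for the truncated integral [4-6], cepstral analysis [7, 8], uncertainty-weighted running integrals [9] and low-frequency spectral fits [10]. For the analogous problem in Markov chain Monte Carlo, Berg and Song fitted positive mixtures of exponentials and proved consistency [11]. To our knowledge none of these methods has been shown to be optimal, and the best possible accuracy has not been determined.

In this Letter, we determine it for the relaxation model that underlies exponential fitting. With $T$ the run length and $\tau$ the longest relaxation time, we prove that

$$\inf_{\hat\kappa}\ \sup_{C}\ \frac{\mathbb E(\hat\kappa-\kappa)^2}{\kappa^2}=\left(\frac4\pi+o(1)\right)\frac{\tau}{T}\ln\frac T\tau\qquad (T\to\infty), \tag{2}$$

where the infimum is over all ways of processing the heat current. We construct an estimator that attains Eq. (2), and show that FA and fixed cut-offs do not. We then give a rigorous error bar, and a way to choose the fit from the data which is better than these cut-offs by a factor of order $\ln T$ on a single exponential.

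Throughout, we make two assumptions.

(A) $J$ is a stationary Gaussian process with zero mean and continuous $C$.

(B) There is a known time $t_0\ge0$ such that $C\ge0$ on $[0,t_0]$ and

$$C(t_0+t)=\int_{[1/\tau,\infty)}\gamma e^{-\gamma t}\,\nu(d\gamma),\qquad t\ge0, \tag{3}$$

for some positive measure $\nu$.

Assumption (A) is the usual large-cell description of an extensive current. In (B), $\nu$ distributes the conductivity of the tail over relaxation rates, and its total mass is at most $\kappa$. This form follows from the linearized phonon Boltzmann equation with a symmetric collision operator [12], and it includes the double exponential of Ref. [1]. No functional form is imposed on the initial decay. The supremum in Eq. (2) runs over all nonzero $C$ satisfying (B), at fixed $t_0$ and $\tau$.

The current is recorded on $[0,T+t_0]$. For lags up to $T+t_0$ we set

$$\hat C(t)=\frac1T\int_0^{\min(T,\,T+t_0-t)}J(u)J(u+t)\,du ,$$

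and $\hat C=0$ beyond. For a window $w\in L^2(0,\infty)$, let $K[w]=\int_0^\infty w\hat C\,dt$ and $Z[w]=K[w]-\mathbb EK[w]$. We write $\|w\|$ for the $L^2$ norm, $F$ for the Laplace transform of $w$, and $\Omega=\sup_\omega|F(i\omega)|$. The letter $c$ denotes positive constants. The following bounds are finite-$T$ versions of standard estimates [4].

**Lemma 1.** *For every window and every $x>0$,*

$$\Big|\mathbb EK[w]-\int_0^\infty wC\,dt\Big|\le\frac{\kappa\sqrt\tau\,\|w\|}{2T},\qquad \operatorname{Var}K[w]\le\frac{4\kappa^2\|w\|^2}{T}, \tag{4}$$

$$P\Big(\pm Z[w]>\kappa\big[\|w\|\sqrt{8x/T}+4x\Omega/T\big]\Big)\le e^{-x}. \tag{5}$$

*Proof.* We have $\mathbb E\hat C=C$ on $[0,t_0]$, and $\mathbb E\hat C(t_0+t)=(1-t/T)_+C(t_0+t)$. The first bound follows from Eq. (3), the Cauchy-Schwarz inequality and $\|t\gamma e^{-\gamma t}\|=1/(2\sqrt\gamma)$.

Next, $K[w]$ is a quadratic form in $J$. Its symmetric kernel $Q$ has squared Hilbert-Schmidt norm at most $\|w\|^2/2T$ and operator norm at most $\Omega/T$. Since $C\ge0$, the power spectrum is at most $2\kappa$, and so is the norm of the covariance operator $\Sigma$. Diagonalizing $\Sigma^{1/2}Q\Sigma^{1/2}$ gives $Z=\sum\lambda_j(g_j^2-1)$, with independent standard normal $g_j$ and

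$$\sum\lambda_j^2\le2\kappa^2\|w\|^2/T,\qquad \max|\lambda_j|\le2\kappa\Omega/T. \tag{6}$$

The variance is $2\sum\lambda_j^2$. Also $\ln\mathbb Ee^{sZ}\le s^2\sum\lambda_j^2/(1-2|s|\max|\lambda_j|)$ whenever the denominator is positive. Chernoff's bound then gives Eq. (5), as in Ref. [13]. ∎

We first examine direct integration, for which $w$ is the indicator of $[0,t_c]$. Let $m(t)$ and $\sigma(t)$ be the mean and standard deviation of $\hat C$ over $[t,t+\delta]$. FA takes for $t_c$ the first time at which $\sigma\ge|m|$ [3].

**Proposition 1.** *Let $C(t)=(\kappa/\tau)e^{-t/\tau}$. For every deterministic cut-off $t_c(T)$, and for FA with any fixed $0<\delta\le\tau$, the relative mean square error is at least $(2-o(1))(\tau/T)\ln(T/\tau)$.*

*Proof.* Set $\kappa=\tau=1$ and $t_*=\frac12\ln T$. Wick's theorem gives

$$T\operatorname{Cov}(\hat C(t),\hat C(t'))=\int[C(u)C(u+t'-t)+C(u+t')C(u-t)]\,\psi(u)\,du ,$$

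where $\max\{0,1-(|u|+t+t')/T\}\le\psi\le1$. This quantity lies in $[0,2]$. For $t,t'=O(\ln T)$ it equals $p(t-t')+p(t+t')+O(T^{-1}\ln T)$, with $p(x)=(1+|x|)e^{-|x|}$ and $\int p=4$.

The variance of the running integral therefore increases with $t_c$, and equals $(4t_c+O(1))/T$ for $t_c=O(\ln T)$. Its bias is at least $e^{-t_c}$ in magnitude. Considering separately $t_c\le(1-\eta)t_*$ and $t_c>(1-\eta)t_*$, for arbitrarily small $\eta>0$, proves the first claim.

For FA we show that $t_c-t_*$ is bounded in probability. Without noise, $\sigma^2/m^2=(\delta/2)\coth(\delta/2)-1<0.09$. Hence the rule can stop at $t$ only if the $L^2$ norm of $\hat C-C$ on $[t,t+\delta]$ is at least $ce^{-t}$. Since $\mathbb E(\hat C-C)^2\le3/T$ for large $T$, Markov's inequality summed over unit intervals gives $P(t_c<t_*-a)\le ce^{-2a}$.

In the other direction, consider the vector $\sqrt T\,m(t_*+ja)$, $j=1,\dots,n$. By Eq. (6), every linear combination of its entries is a quadratic form with eigenvalues $O(T^{-1/2})$, so the vector is asymptotically Gaussian. Its limiting variances are a positive constant, while its limiting means and correlations vanish as $a\to\infty$. The probability that all entries are positive thus tends to $2^{-n}$ when $T\to\infty$ and then $a\to\infty$. Also $m(0)>0$ with probability tending to one. A nonpositive entry then forces a zero of $m$ by time $t_*+na$, and FA has stopped by that zero.

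Now $\mathbb E\int_{t_*-a}^{t_*+a}|\hat C|\,dt=O(T^{-1/2})$ for fixed $a$. So FA differs from the integral up to $t_*$ by $O(T^{-1/2})$ in probability. The latter has bias $O(T^{-1/2})$ and variance $(2+o(1))T^{-1}\ln T$, and it is asymptotically normal by Eq. (6). Fatou's lemma completes the proof. ∎

The corrected fit of Ref. [3] stays close to direct integration. A least-squares fit with a free constant $Y_0$ leaves a residual of zero mean on $[0,t_c]$. The resulting conductivity is therefore the directly integrated value plus the tails of the two fitted exponentials beyond $t_c$. The two sets of values reported there indeed agree to about 1%.

Cepstral analysis meets the same coefficient according to its own asymptotic error formula [7]. With $P$ coefficients and $N$ samples of one current, that formula gives a variance of at least $(4P-2)/N$ for $\ln\hat\kappa$. For one exponential sampled with step $y$, the discarded coefficients sum to $2\sum_{n\ge P}e^{-ny/\tau}/n$. The best fixed $P$ again gives a coefficient of at least 2.

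In the following part, we dispense with the cut-off. Let $\theta=(\theta_1,\theta_2,\dots)$ be a finite or summable list of positive time constants, with repetitions allowed. We integrate $\hat C$ directly up to $t_0$. We fit the whole remaining tail by $\sum_jA_je^{-(t-t_0)/\theta_j}$, varying only the amplitudes, which may have either sign. Then we integrate the fit to infinity. A repeated $\theta_j$ contributes the same exponential times powers of $t-t_0$. Define

$$B_\theta(s)=\prod_j\frac{1-\theta_js}{1+\theta_js},\qquad D_\theta=t_0+2\sum_j\theta_j .$$

**Lemma 2.** *This least-squares procedure gives $K[w_\theta]$, where $w_\theta$ has Laplace transform $[1-e^{-st_0}B_\theta(s)]/s$. Moreover,*

$$\kappa-\int_0^\infty w_\theta C\,dt=\int B_\theta(\gamma)\,\nu(d\gamma),\qquad \|w_\theta\|^2=D_\theta,\qquad \Omega\le D_\theta . \tag{7}$$

*Proof.* Let $B_j$ be the product of the first $j$ factors, and let $f_j$ have transform $\sqrt{2\theta_j}\,B_{j-1}(s)/(1+\theta_js)$. These are the Takenaka-Malmquist functions [14]. They span the fitting space, and they have unit norm because $|B_j(i\omega)|=1$. For $l>j$, cancelling $B_{j-1}$ shows that $\langle f_l,f_j\rangle$ is proportional to the value at $s=1/\theta_j$ of a function containing the factor $1-\theta_js$. Hence they are orthonormal.

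Since $\int f_j=\sqrt{2\theta_j}$, the window is 1 on $[0,t_0]$ and

$$w_\theta(t_0+t)=\sum_j\sqrt{2\theta_j}\,f_j(t).$$

This gives the norm and, for infinite lists, convergence in $L^2$. The $j$th term has transform $(B_{j-1}-B_j)/s$, so the sum telescopes. Inserting Eq. (3) gives the bias. Finally, $e^{-i\omega t_0}B_\theta(i\omega)$ has unit modulus and a phase of magnitude at most $D_\theta|\omega|$, so $\Omega\le D_\theta$. ∎

The fit thus obeys the same noise bound as a cut-off at $t_c=D_\theta$. The fraction of a mode that it misses is $B_\theta(\gamma)$ instead of $e^{-\gamma(t_c-t_0)}$. We now choose the time constants to make this fraction uniformly small. The product below is a limiting case of Zolotarev's rational function [15].

**Theorem 1.** *For $0<\epsilon<1$, define the ladder*

$$\theta_j=\frac{\tau}{\cosh[(j-\frac12)h]},\quad j=1,2,\dots,\qquad h=\frac{\pi^2}{2\ln(2/\epsilon)} . \tag{8}$$

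*Then $|B_\theta(\gamma)|\le\epsilon$ for all $\gamma\ge1/\tau$, and $D_\theta\le t_0+(2/\pi)\,\tau\ln(2/\epsilon)$. Consequently, for every $T$,*

$$\frac{\mathbb E(K[w_\theta]-\kappa)^2}{\kappa^2}\le\frac{4D_\theta}{T}+\Big(\epsilon+\frac{\sqrt{\tau D_\theta}}{2T}\Big)^2 . \tag{9}$$

*Proof.* Put $\gamma\tau=\cosh u$ and $u_j=(j-\frac12)h$. The $j$th factor of $B_\theta$ equals $\tanh\frac{u_j+u}{2}\tanh\frac{u_j-u}{2}$. Therefore

$$-\ln|B_\theta|=\sum_{j\in\mathbb Z}g(u-u_j),\qquad g(x)=\ln\coth\frac{|x|}{2}.$$

This sum has period $h$, and it is even and convex on $(-h/2,h/2)$. Its minimum is thus at $u=0$. Let $q=e^{-h/2}$ and $q'=e^{-2\pi^2/h}$. The product formulas for the theta constants and Jacobi's imaginary transformation [16] give

$$\begin{aligned}\max|B_\theta|&=\prod_{j\ge1}\Big(\frac{1-q^{2j-1}}{1+q^{2j-1}}\Big)^2=\frac{\vartheta_4(q)}{\vartheta_3(q)}=\frac{\vartheta_2(q')}{\vartheta_3(q')}\\&=2q'^{1/4}\prod_{j\ge1}\Big(\frac{1+q'^{2j}}{1+q'^{2j-1}}\Big)^2\le2q'^{1/4}=\epsilon .\end{aligned}$$

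Poisson summation gives

$$2\sum_{j\ge1}\theta_j=\frac{\pi\tau}{h}\sum_{n\in\mathbb Z}(-1)^n\operatorname{sech}\frac{\pi^2n}{h}\le\frac{\pi\tau}{h}, \tag{10}$$

where the inequality holds because the series alternates with decreasing terms. Eq. (9) follows from Eqs. (4) and (7). ∎

Taking $\epsilon=(\tau/T)^{1/2}$ proves the upper bound in Eq. (2). Compared with Proposition 1, the same worst-case accuracy is reached with a run that is asymptotically at least 36% shorter. Table I gives examples. The ladder decreases geometrically, and dropping the terms with $j>n$ changes the window by a squared norm of only $2\sum_{j>n}\theta_j$.

It is natural to ask whether a nonlinear method could do better still. Exact constants for errors of order $T^{-1}\ln T$ are known for functions analytic in a strip, where truncation is optimal [17]. The class (3) is smaller, and it needs a different family of hard examples.

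**Theorem 2.** *For any estimator based on the recorded current, the worst-case relative mean square error under (A) and (B) is at least $(4/\pi-o(1))(\tau/T)\ln(T/\tau)$.*

*Proof.* Set $\tau=1$. We construct HCACFs that differ in $\kappa$ but are hard to distinguish.

Take the ladder with $L=\ln(2/\epsilon)$ fixed by $e^{2L}=T/(\ln T)^8$. By Eq. (10), we can keep finitely many terms such that $d=2\sum\theta_j=(1+o(1))(\ln T)/\pi$. The window of this finite list, formed with no initial interval, is $\sum_jc_je^{-\gamma_jt}$, where $\gamma_j=\cosh u_j$. Taking residues of its transform and factorizing as above,

$$|c_j|=2\prod_{l\ne j}\Big|\frac{\gamma_l+\gamma_j}{\gamma_l-\gamma_j}\Big|\le2\exp\Big[2\sum_{n\ge1}g(nh)\Big]\le2e^{L}.$$

The last step uses that $g$ decreases on $(0,\infty)$ and that $\int_0^\infty g=\pi^2/4$.

Let $\ell_\gamma(\omega)=\gamma^2/(\gamma^2+\omega^2)$. The cosine transform of the window is $W=\sum c_j\theta_j\ell_{\gamma_j}$. By Lemma 2 and Parseval's identity, $W(0)=d$ and $\int_{\mathbb R}W^2d\omega=\pi d$. Partial fractions give

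$$W\ell_1=\int\ell_\gamma\,\rho(d\gamma),\qquad \rho=\sum_jc_j\theta_j\frac{\gamma_j^2\delta_1-\delta_{\gamma_j}}{\gamma_j^2-1},$$

where $\delta_\gamma$ is a unit mass at $\gamma$. The signed measure $\rho$ has mass $d$. Since $\gamma_j^2-1\ge h^2/4$, its total variation obeys $R\le e^Ld(1+8/h^2)=O(e^LL^3)$.

Put $a=1/(R\ln T)$. For $|x|\le a$, define

$$\mu_x=\delta_1+a|\rho|+x\rho,\qquad C_x(t)=\int\gamma e^{-\gamma|t|}\mu_x(d\gamma).$$

Since $\mu_x\ge\delta_1$, each $C_x$ satisfies (B). Its power spectrum obeys $S_x\ge2\ell_1$ and $\partial_xS_x=2\ell_1W$. Its conductivity is $\kappa_x=1+aR+xd$, which tends to 1 uniformly in $x$.

We next bound the Fisher information about $x$. Sample $J$ at times $0,y,\dots,ny=T'$, where $T'=T+t_0$. Let $\Gamma_x$ and $\Gamma$ be the covariance matrices for the spectra $S_x$ and $2\ell_1$, and let $\Gamma'=\partial_x\Gamma_x$. As $\Gamma_x\ge\Gamma$,

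$$I(x)=\tfrac12\operatorname{tr}[(\Gamma_x^{-1}\Gamma')^2]\le\tfrac12\operatorname{tr}[(\Gamma^{-1}\Gamma')^2].$$

The last trace is the squared Hilbert-Schmidt norm of multiplication by $W$ in $L^2(2\ell_1\,d\omega/2\pi)$, compressed to the span of the $e^{i\omega jy}$. This span has the orthonormal basis

$$\chi_0=1,\qquad \chi_j=\frac{e^{i\omega jy}-e^{-y}e^{i\omega(j-1)y}}{\sqrt{1-e^{-2y}}},\quad 1\le j\le n.$$

Using $|e^{i\omega y}-e^{-y}|^2\le y^2(1+\omega^2)$, we obtain

$$I(x)\le\frac1{4\pi}\int W^2\,2\ell_1\sum_j|\chi_j|^2\,d\omega\le\frac d4\Big(2+\frac{2yT'}{1-e^{-2y}}\Big).$$

The right side tends to $d(T'+2)/4$ as $y\to0$.

Give $x$ the prior density $a^{-1}\cos^2(\pi x/2a)$, whose Fisher information is $\pi^2/a^2$. The van Trees inequality [18] bounds the Bayes mean square error for $x$ from below by $1/(\sup I+\pi^2/a^2)$. The paths are continuous, so by martingale convergence the Bayes errors on dyadic grids converge to that of the full record. Hence

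$$\sup_x\mathbb E(\hat\kappa-\kappa_x)^2\ge\frac{d^2}{d(T'+2)/4+\pi^2/a^2}.$$

Finally, $a^{-2}=O(e^{2L}L^6\ln^2T)=O(T)$, which is negligible against $dT$. The bound is therefore $(1-o(1))\,4d/T$, as claimed. ∎

This completes the proof of Eq. (2). The limit applies to all the methods of Refs. [1-11] when they are used on such a current.

So far $\tau$ has been taken as known. From now on we assume only a crude bound $\bar\tau\ge\tau$, and we use the positivity of $\nu$ to measure the systematic error. Given a list $\theta$, let $w_-$ be the window in which every entry is used twice. Let $w_+$ be the window with the further entry $\bar\tau$. Write

$$\hat\kappa_\pm=K[w_\pm],\qquad D_-=t_0+4\sum\theta_j,\qquad D_+=D_-+2\bar\tau .$$

By Eq. (7), the noiseless value of $\hat\kappa_-$ falls short of $\kappa$ by

$$b(\theta)=\int B_\theta(\gamma)^2\,\nu(d\gamma)\ge0 .$$

The noiseless value of $\hat\kappa_+$ is at least $\kappa$, because $1-\bar\tau\gamma\le0$ on the support of $\nu$. Their difference satisfies

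$$\Delta(\theta)=\int B_\theta(\gamma)^2\frac{2\bar\tau\gamma}{1+\bar\tau\gamma}\,\nu(d\gamma),\qquad b\le\Delta\le2b. \tag{11}$$

This bracket is a rational analogue of the Gauss and Gauss-Radau bounds [19].

The same formula gives a mechanism for the low values obtained by exponential fitting [2, 3]. Suppose that the amplitudes and the time constants are both optimized against the exact tail, with nonzero amplitudes. The residual is then orthogonal to $e^{-t/\theta_j}$ and to $te^{-t/\theta_j}$. So the fit coincides with that of the doubled list, and it underestimates $\kappa$ by exactly $b(\theta)$. These orthogonality conditions and this sign property are known in model reduction [20].

**Theorem 3.** *Let $\theta$ be chosen independently of the record. For $x>0$, put*

$$E_\pm=\sqrt{\frac{8xD_\pm}{T}}+\frac{4xD_\pm}{T}+\frac{\sqrt{\bar\tau D_\pm}}{2T},$$

*and suppose that $E_+<1$. Then, with probability at least $1-2e^{-x}$,*

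$$\frac{\hat\kappa_-}{1+E_-}\le\kappa\le\frac{\hat\kappa_+}{1-E_+}. \tag{12}$$

*Proof.* By Lemmas 1 and 2 and the signs of the two biases, each of the inequalities $\hat\kappa_-\le\kappa(1+E_-)$ and $\hat\kappa_+\ge\kappa(1-E_+)$ fails with probability at most $e^{-x}$. ∎

Eq. (12) contains no unknown quantity. A poor choice of $\theta$ widens the interval but does not invalidate it.

To choose $\theta$ well, note that the window $v_\theta=w_+-w_-$ has transform $2\bar\tau e^{-st_0}B_\theta(s)^2/(1+\bar\tau s)$. Thus $\|v_\theta\|^2=2\bar\tau$ for every list, and *the noise bound for the measured systematic error does not grow as the fit is refined*.

We therefore use an independent pilot run with $T_0=\alpha T$ in place of $T$, and compute $\hat\Delta(\theta)=K[v_\theta]$ from it. Given a rough lower bound $0<k\le\kappa$, we choose $\hat\theta$ to minimize

$$\Phi(\theta)=k^2D_-(\theta)/T+\hat\Delta(\theta)^2 \tag{13}$$

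over lists with entries at most $\bar\tau$, to within $k^2\bar\tau/T$. The final estimate $\hat\kappa$ is $\hat\kappa_-(\hat\theta)$, evaluated on the main run. Selection by comparing estimators follows Lepski's idea [21], with the bias here controlled by Eq. (11).

**Theorem 4.** *Let $0<\eta\le\frac12$ and $T\ge\bar\tau/\min(\eta,\alpha)$. For every list $\theta$ with entries at most $\bar\tau$,*

$$\mathbb E(\hat\kappa-\kappa)^2\le(1+3\eta)\frac{4\kappa^2D_-(\theta)}{T}+\Lambda\Big[b(\theta)^2+\frac{\kappa^2\bar\tau}{T}\Big], \tag{14}$$

*where $\Lambda$ depends only on $\eta$, $\alpha$ and $\kappa/k$.*

*Proof.* Set $\bar\tau=1$, $d(\theta)=4\sum\theta_j$ and $\xi=\hat\Delta-\Delta$. We first bound $X_r=\sup_{d(\theta)\le r}|\xi(\theta)|$ for $r\ge1$.

On the imaginary axis $B_\theta^2=e^{-i\varphi}$, with $\varphi(\omega)=4\sum\arctan(\theta_j\omega)$. For two lists,

$$\|v_\theta-v_{\theta'}\|^2=\frac4\pi\int_0^\infty\frac{|e^{-i\varphi}-e^{-i\varphi'}|^2}{1+\omega^2}\,d\omega .$$

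So, for $0<\zeta\le1$, the distance is at most $4\zeta$ whenever $|\varphi-\varphi'|\le\zeta$ on $[\zeta^2,\zeta^{-2}]$.

In the sector $|\arg z|<\pi/4$ we have $|1+\theta_j^2z^2|\ge1$. Hence $\varphi$ is analytic there, with $|\varphi(z)|\le r|z|$. Cover $[\zeta^2,\zeta^{-2}]$ by $O(\ln(2/\zeta))$ intervals $[3x/4,5x/4]$ with $x\le\zeta^{-2}$. Cauchy's estimate bounds the Taylor coefficients of $\varphi$ in the variable $2(z-x)/x$ by $2r\zeta^{-2}$, and this variable has modulus at most $\frac12$ on the interval. Therefore $O(\ln(2r/\zeta))$ coefficients per interval, each rounded to a multiple of $\zeta/8$, determine $\varphi$ to within $\zeta$. The number $N(\zeta)$ of balls of radius $4\zeta$ needed to cover the windows thus satisfies

$$\ln N(\zeta)\le c\ln^3(2r/\zeta).$$

By Eq. (6) and $\max|\lambda_j|\le(\sum\lambda_j^2)^{1/2}$, the subexponential (Orlicz $\psi_1$) norm of the pilot noise $Z[v]$ is at most $c\kappa\|v\|/\sqrt{T_0}$. The chaining inequality for such processes [22] bounds the same norm of the supremum by $c\kappa T_0^{-1/2}\int_0^1\ln(1+N(\zeta))\,d\zeta$. The deterministic part of $\xi$ is at most $\kappa/T_0$ by Eq. (4). Hence

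$$\mathbb EX_r^4\le c\kappa^4T_0^{-2}\ln^{12}(2r).$$

Let $Y=\sup_\theta[\xi(\theta)^2-\eta k^2d(\theta)/T]_+$. Splitting the range of $d$ dyadically and using $(X^2-a)_+\le X^4/4a$ gives

$$\mathbb EY\le\mathbb EX_1^2+\sum_{n\ge0}\frac{T\,\mathbb EX_{2^{n+1}}^4}{4\eta k^22^n}\le\frac{c\kappa^2}{T}\Big(\frac1\alpha+\frac{\kappa^2}{\eta\alpha^2k^2}\Big). \tag{15}$$

Write $\hat D=D_-(\hat\theta)$. From $\frac12\Delta^2\le\hat\Delta^2+\xi^2$ and the choice of $\hat\theta$,

$$(1-\eta)\frac{k^2\hat D}{T}+\frac12\Delta(\hat\theta)^2\le\Phi(\theta)+\frac{k^2}{T}+Y. \tag{16}$$

Conditionally on the pilot run, Eqs. (4), (7) and (11) bound the mean square error by

$$(4+\eta/2)\kappa^2\hat D/T+2\Delta(\hat\theta)^2 .$$

Since $k\le\kappa$, this is at most $4(1+3\eta)\kappa^2/k^2$ times the left side of Eq. (16). Finally, Eqs. (4) and (11) give $\mathbb E\hat\Delta(\theta)^2\le8b(\theta)^2+18\kappa^2/T_0$. Taking expectations in Eq. (16) and using Eq. (15) proves Eq. (14). ∎

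Two choices of the comparison list show what this single estimator achieves.

First, take the ladder for the true, unknown $\tau$, with $\epsilon=(\tau/T)^{1/4}$. Theorem 1 gives $b^2\le\kappa^2\tau/T$ and $D_-\le t_0+(\tau/\pi)\ln(16T/\tau)$. Hence

$$\frac{\mathbb E(\hat\kappa-\kappa)^2}{\kappa^2}\le(1+3\eta)\frac4\pi\frac\tau T\ln\frac T\tau+O(1/T). \tag{17}$$

If $\eta$ and $\alpha$ tend to zero slowly enough, we recover Eq. (2) with the pilot run included in the cost. The crude inputs $\bar\tau$ and $k$ enter only the lower-order term. For general analytic functions, in contrast, ignorance of the domain of analyticity costs the sharp constant [23].

Second, suppose that the tail consists of $n$ exponentials with times $\tau_1,\dots,\tau_n$, as in the double-exponential model. Taking these times as the list gives $b=0$. For fixed $\alpha$ and $\eta$,

$$\frac{\mathbb E(\hat\kappa-\kappa)^2}{\kappa^2}\le\frac{4(1+3\eta)(t_0+4\sum_j\tau_j)+\Lambda\bar\tau}{T}. \tag{18}$$

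The logarithm disappears, although neither $n$ nor the $\tau_j$ were supplied. On the example of Proposition 1, the mean square error of FA therefore exceeds ours by a factor that diverges with $T$.

We now discuss the limits of these results. They are theorems about currents satisfying (A) and (B), and we have not tested the estimators on MD data. Eqs. (9) and (12) hold at finite $T$. The comparison of coefficients is asymptotic and is approached only logarithmically, and we have not optimized $\Lambda$. For the methods of Refs. [9-11], Theorem 2 shows that they cannot beat the ladder at leading order in the worst case. We have not shown that they are strictly worse.

The minimization in Eq. (13) is not convex. It may be restricted to any subfamily of lists, and Eq. (14) then holds for $\theta$ in that subfamily. A one-parameter search over ladders suffices for Eq. (17).

Small departures from (B) can be bounded. If $C$ changes sign before $t_0$, Lemma 1 holds with $\int_0^\infty|C|\,dt$ in place of $\kappa$. An additional term $G(t)$ in the tail, such as a residual optical oscillation, changes the bias in Eq. (7) by at most $\int|G|\,dt+\sqrt{D_\theta}\,\|G\|$. Some prior information such as $\bar\tau$ is needed for any upper confidence limit, because a sufficiently slow mode is invisible in a finite run [24]. Errors from the cell size, the interatomic potential and quantum effects lie outside our analysis.

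In summary, we have determined the best worst-case accuracy with which the GKF can be evaluated from a finite record of a Gaussian, relaxational heat current. A linear fit with the time constants of Eq. (8) reaches this limit, with an asymptotic mean square error at most $2/\pi$ of the worst-case error of FA or of any fixed cut-off. Doubling the time constants gives a two-sided error bar that includes the unresolved tail. The width of this bracket selects the fit from the data, which preserves the optimal coefficient and gives an error of order $1/T$ for a finite sum of exponentials. The arguments use only (A) and (B), so they apply to any transport coefficient whose current satisfies these assumptions.

**References**

[1] J. Che, T. Çağın, W. Deng and W. A. Goddard III, J. Chem. Phys. **113**, 6888 (2000).

[2] P. K. Schelling, S. R. Phillpot and P. Keblinski, Phys. Rev. B **65**, 144306 (2002).

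[3] J. Chen, G. Zhang and B. Li, Phys. Lett. A **374**, 2392 (2010).

[4] R. Zwanzig and N. K. Ailawadi, Phys. Rev. **182**, 280 (1969); R. E. Jones and K. K. Mandadapu, J. Chem. Phys. **136**, 154102 (2012).

[5] L. de Sousa Oliveira and P. A. Greaney, Phys. Rev. E **95**, 023308 (2017).

[6] N. Blassel *et al.*, arXiv:2605.10507.

[7] L. Ercole, A. Marcolongo and S. Baroni, Sci. Rep. **7**, 15835 (2017).

[8] F. P. Lindner, E. Zojer and S. Wieser, arXiv:2606.13588.

[9] M. Otero-Lema *et al.*, "KUTE: Green-Kubo uncertainty-based transport coefficient estimator," J. Chem. Inf. Model. (2025).

[10] G. Toraman, D. Fauconnier and T. Verstraelen, "STable AutoCorrelation Integral Estimator (STACIE)," J. Chem. Inf. Model. (2025).

[11] S. Berg and H. Song, arXiv:2207.12705; H. Song and S. Berg, arXiv:2408.03024.

[12] A. Cepellotti and N. Marzari, Phys. Rev. X **6**, 041013 (2016).

[13] B. Laurent and P. Massart, Ann. Statist. **28**, 1302 (2000).

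[14] B. Ninness and F. Gustafsson, IEEE Trans. Autom. Control **42**, 515 (1997).

[15] B. Beckermann and A. Townsend, SIAM J. Matrix Anal. Appl. **38**, 1227 (2017).

[16] NIST Digital Library of Mathematical Functions, Secs. 20.4, 20.5 and 20.7.

[17] G. K. Golubev and B. Y. Levit, Math. Methods Statist. **5**, 357 (1996); S. Efromovich, J. Am. Stat. Assoc. **93**, 762 (1998).

[18] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[19] G. H. Golub and G. Meurant, *Matrices, Moments and Quadrature with Applications* (Princeton University Press, 2010).

[20] L. Meier and D. G. Luenberger, IEEE Trans. Autom. Control **12**, 585 (1967); G. Flagg, C. Beattie and S. Gugercin, Syst. Control Lett. **61**, 688 (2012).

[21] O. V. Lepski, Theory Probab. Appl. **35**, 454 (1990).

[22] A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes* (Springer, 1996), Corollary 2.2.5.

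[23] S. Efromovich, Bernoulli **4**, 273 (1998).

[24] B. M. Pötscher, Econometrica **70**, 1035 (2002).

TABLE I. The ladder of Eq. (8) compared with direct integration at the same worst-case missed fraction $\epsilon$, for $t_0=0$. Times are in units of $\tau$. The quantities $D=(2/\pi)\ln(2/\epsilon)$ and $t_c=\ln(1/\epsilon)$ determine the relative variance bounds $4D/T$ and $4t_c/T$. All entries are evaluated from these formulas.

| $\epsilon$ | $h$ | $\theta_1$ | $\theta_2$ | $\theta_3$ | $D$ | $t_c$ | $D/t_c$ |
|---|---|---|---|---|---|---|---|
| 10% | 1.65 | 0.736 | 0.168 | 0.033 | 1.91 | 2.30 | 0.83 |
| 1% | 0.93 | 0.901 | 0.466 | 0.193 | 3.37 | 4.61 | 0.73 |
| 0.1% | 0.65 | 0.950 | 0.661 | 0.380 | 4.84 | 6.91 | 0.70 |
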